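\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Sph{{\mathbb S}^3}
\def\A{{\mathcal A}}
\def\fr{\operatorname{fr}}

\begin{document}

\title{The Kakimizu complex is Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kakimizu complex of a knot records its minimal genus Seifert surfaces and which of them can be made disjoint. It is known to be simply connected, and even contractible. We show that it is homotopy Cohen--Macaulay: the link of every simplex is a wedge of spheres of top dimension. We also show that it is a convex Euclidean polyhedron unless it branches along a face of codimension one. Branching never occurs for alternating knots, but it does occur for some hyperbolic knots.
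\end{abstract}

A knot $K$ in $\Sph$ may bound many non-isotopic Seifert surfaces of minimal genus. Kakimizu \cite{K} assembled them into a simplicial complex $MS(K)$. Its vertices are their isotopy classes, and its simplices are the sets of classes with pairwise disjoint representatives. Scharlemann and Thompson \cite{ST} proved that $MS(K)$ is connected, Schultens \cite{S} that it is simply connected, and Przytycki and Schultens \cite{PS} that it is contractible. Pan, You, Zhou and Chen \cite{PYZC} have since proved contractibility for the complex of all incompressible Seifert surfaces.

Less is known about the shape of $MS(K)$. It is quasi-isometric to a Euclidean space, by Johnson, Pelayo and Wilson \cite{JPW}. It carries a polyhedral metric with a convex geodesic bicombing, by Haettel \cite{H}. Its maximal simplices all have the same dimension $d$, by Agol and Zhang \cite{AZ}. It is finite if $K$ is atoroidal \cite{Wi}, but in general it need not be locally finite \cite{B1}. Its homeomorphism type is known for particular families. It is a ball for special arborescent links \cite{Sa} and for prime special alternating links \cite{HS,B2}. See \cite{B3} for connected sums and \cite{V} for hyperbolic knots of genus one.

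Our main result, Theorem \ref{cm}, holds for every knot. It says that the link of each $k$-simplex of $MS(K)$ is $(d-k-2)$-connected. As a consequence, $MS(K)$ remains simply connected after the removal of any subcomplex of codimension at least three, and it remains $(q-2)$-connected after the removal of any subcomplex of codimension at least $q$.

The known examples suggest a stronger statement, that $MS(K)$ is a ball for every hyperbolic knot. We determine how much of this is true. If no $(d-1)$-simplex lies in three $d$-simplices, then $MS(K)$ is a convex subcomplex of the Euclidean Coxeter complex of type $\tilde A_d$. It is then CAT(0) and is the product of a ball and a Euclidean space (Theorem \ref{convex}). This applies to all alternating knots, and to all atoroidal knots whose Alexander polynomial has span twice the genus (Corollary \ref{alt}). For general hyperbolic knots the statement is false: the proper part of every lattice of noncrossing partitions occurs as a link (Theorem \ref{example}).

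Several ideas come from earlier work. The upper and lower envelopes of two Seifert surfaces are used in \cite{K,S,PS}, and the order on the link of a vertex in \cite{PS,H}. The part played by annuli and tori in a cut-and-paste of norm minimizing surfaces is analyzed in \cite{AZ}, and Seifert fibered companions appear in \cite{B1}.

Section 1 describes links in terms of lattices of surfaces. Section 2 treats a two-dimensional model of these lattices. Section 3 shows that each elementary step in such a lattice either comes from the model or splits the fundamental group as an amalgam. In Section 4 we recover the theorem of Agol and Zhang for knots, and in Section 5 we prove the main theorem. Section 6 is about convexity and Section 7 contains the examples. Section 8 explains what remains open.

\section{Preliminaries}

If $K$ is fibered then $MS(K)$ is a point, so we assume that it is not. We write $E(K)$ for the exterior of $K$. Seifert surfaces are connected and are cooriented by a meridian. Those of minimal genus are incompressible.

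We identify a poset with its complex of chains. If $P$ has a least element $0$ and a greatest element $1$, its {\em proper part} is $\overline P=P\setminus\{0,1\}$. An {\em atom} is an element that covers $0$. The poset is {\em graded of rank} $r$ if all maximal chains have length $r$. The empty space is $(-2)$-connected.

\begin{defn}
A {\em region} is the part $N$ of $E(K)$ lying above a minimal genus Seifert surface $R_-$ and below a disjoint one $R_+$. A minimal genus Seifert surface $z\subset N\setminus(R_-\cup R_+)$ is {\em horizontal}. It cuts $N$ into regions $N_z^-\supset R_-$ and $N_z^+\supset R_+$. We denote by $P(N)$ the set of isotopy classes in $N$ of horizontal surfaces. We write $u\le w$ if there are representatives with $u\subset N_w^-$.
\end{defn}

We use the same letter for a surface and its class. Parallel copies of $R_-$ and $R_+$ represent $0$ and $1$. The result of cutting $E(K)$ along one minimal genus Seifert surface counts as a region. Every statement about regions has a {\em dual}, in which above and below are exchanged.

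A {\em product region} between surfaces $u,w$ is a copy of $W\times I$, pinched along some components of $\partial W$, with $W\times\{0\}\subset u$ and $W\times\{1\}\subset w$. The rest of its boundary lies in $\partial E(K)$, and its interior misses $u\cup w$. We use the following standard facts, both in $E(K)$ and in regions. See \cite[Propositions 3.1 and 5.4]{Wa}, \cite[Proposition 4.8]{Sa} and \cite[Chapter 10]{He}.

\begin{itemize}
\item[(W1)] Suppose that two transverse incompressible Seifert surfaces with disjoint boundaries intersect, but can be isotoped apart. Then they bound a product region, and pushing across it removes curves of intersection. Disjoint isotopic incompressible Seifert surfaces are parallel.
\item[(W2)] A connected incompressible surface in $W\times I$ that misses $W\times\{0\}$ is parallel into the rest of the boundary. So if a third surface enters a product region between $u$ and $w$ without meeting $u$, then it bounds a product region with $w$ inside the given one.
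\item[(W3)] If $\pi_1R_-\to\pi_1N$ is onto, then the region $N$ is a product.
\end{itemize}

\begin{lem}\label{links}
(a) $P(N)$ is a poset whose chains have bounded length. If $u$ lies below $w$ and $U$ is the region between them, then $[u,w]\cong P(U)$.

(b) If disjoint representatives of a $k$-simplex $\sigma$ cut $E(K)$ into regions $N_0,\dots,N_k$, then the link of $\sigma$ is the join $\overline{P(N_0)}*\dots*\overline{P(N_k)}$.
\end{lem}

\begin{proof}
By isotopy extension, $\le$ is transitive and chains have disjoint representatives. If $u\le w\le u$, then $w$ lies between two copies of $u$, so $w=u$ by (W1) and (W2). Haken finiteness bounds the length of chains.

Let $\Sigma$ be a union of disjoint minimal genus Seifert surfaces. A further such surface that can be isotoped off each component of $\Sigma$ can be isotoped off $\Sigma$. Indeed, apply (W1) to one component at a time. By (W2), the product regions miss the components already treated. For the same reason, two such surfaces that miss $\Sigma$ and can be isotoped apart can be isotoped apart in the complement of $\Sigma$. If they are isotopic, they are then parallel. The product between them either misses $\Sigma$, or shows that each is parallel to a component of $\Sigma$ adjacent to it.

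These statements give (b) when $\Sigma$ represents $\sigma$. Applied in $N$ with $\Sigma=u\cup w$, they give the rest of (a).
\end{proof}

Two horizontal surfaces $a,z$ are {\em tight} if they are transverse, have disjoint boundaries, and meet in as few curves as their isotopy classes allow. These curves are then essential in both. The {\em lower envelope} is the frontier of $N_a^-\cap N_z^-$, and the {\em upper envelope} is the frontier of $N_a^+\cap N_z^+$. Each has exactly one boundary curve. The component containing that curve is the {\em main} component.

\begin{lem}\label{lattice}
$P(N)$ is a lattice. If $a,z$ are tight, then the main components of their lower and upper envelopes represent $a\wedge z$ and $a\vee z$. All other components are tori, made up of annuli from $a$ and $z$ in alternation.
\end{lem}

\begin{proof}
We may assume that $a\cap z\ne\emptyset$. The Euler characteristics of the envelopes add up to $2\chi(R_-)$, and none of their pieces is a disk. The main components are Seifert surfaces, so each has $\chi\le\chi(R_-)$. Hence equality holds, and all pieces of the closed components are annuli.

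The main component $\lambda$ of the lower envelope satisfies $\lambda\le a,z$. Suppose that $u\le a,z$. Place $u$ below $a$ and isotope it off $z$ using (W1). The product regions miss $a$, by (W2) and tightness, so $u$ stays below $a$. Since $z$ meets $a$, it also lies above $u$. Thus $u\le\lambda$. The argument for $a\vee z$ is dual.
\end{proof}

Fix a base point in $R_-$ and put $\Gamma(z)=\pi_1N_z^-\subset\pi_1N$. This subgroup depends only on the class of $z$. If $U$ is the region between $u\le w$, then
\begin{equation}\label{amalgam}
\Gamma(w)=\Gamma(u)*_{\pi_1u}\pi_1U .
\end{equation}
So by (W3), $u<w$ implies $\Gamma(u)\subsetneq\Gamma(w)$.

\section{Some facts about arcs in a disk}

Let $n\ge1$ and $m\ge0$. Let $D$ be a disk with $m$ marked interior points. Divide $\partial D$ into $4n$ intervals, labeled cyclically {\em bottom, side, top, side}, and so on. A {\em state} is an isotopy class of systems $\alpha$ of $n$ disjoint arcs that avoid the marked points and have exactly one endpoint on each side.

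As we go around $\partial D$, the sides alternately rise from a bottom to a top and fall from a top to a bottom. By parity, each arc of $\alpha$ joins a rising side to a falling one. So $\alpha$ divides $D$ into a part $D_\alpha^-$ containing the bottoms and a part $D_\alpha^+$ containing the tops. Write $\alpha\le\beta$ if $\alpha$ can be isotoped into $D_\beta^-$. The states form a poset $L(n,m)$, in which the arcs of $0$ are parallel to the bottoms and those of $1$ to the tops. Recording which bottoms lie in a common component of $D_\alpha^-$ identifies $L(n,0)$ with the lattice $NC_n$ of noncrossing partitions.

We need the following case of a theorem of Wahl \cite[Theorem 2.3]{Wahl}, which completes work of Harer.

\begin{thm}[Wahl]\label{wahl}
Consider a compact planar surface with $m+1$ boundary components, one of which carries $2n$ points colored alternately in two colors. Form the complex whose vertices are the isotopy classes of arcs that join points of different colors and are not parallel to a boundary segment between consecutive points. Its simplices are the systems of such arcs with disjoint interiors. This complex is $(n+m-4)$-connected.
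\end{thm}

\begin{lem}\label{disk}
(a) $L(n,m)$ is graded of rank $r=n+m-1$.

(b) If $r\ge1$, its proper part is $(r-3)$-connected.

(c) The posets $L(3,0)$, $L(2,1)$ and $L(1,2)$ have three, four and infinitely many atoms, respectively. If $r\ge2$, then one of them is an interval of $L(n,m)$.
\end{lem}

\begin{proof}
(a) Put
\[\rho(\alpha)=n-\#\{\text{components of }D_\alpha^-\}+\#\{\text{marked points in }D_\alpha^-\}.\]
Then $\rho(0)=0$ and $\rho(1)=r$. If $\alpha\le\beta$, the part of $D$ between them is a union of disks of the same kind as $D$, with parameters $(n_i,m_i)$, and
\[\rho(\beta)-\rho(\alpha)=\sum_i(n_i+m_i-1).\]
This vanishes only if $\alpha=\beta$. If it is positive, then in one of these disks we can band two arcs of $\alpha$ together or push an arc across one marked point. This gives a state between $\alpha$ and $\beta$ on which $\rho$ equals $\rho(\alpha)+1$.

(b) Call an arc {\em trivial} if it is parallel to a bottom or a top. Let $\mathcal B$ be the complex of nontrivial arcs joining rising sides to falling sides. This is the complex of Theorem \ref{wahl}. We show that it is homeomorphic to $\overline{L(n,m)}$.

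The only states made of trivial arcs alone are $0$ and $1$. Consider a point $\sum t_i\alpha_i$ of $\overline{L(n,m)}$, where $\alpha_1<\dots<\alpha_k$. Give each nontrivial arc the total weight of the states that contain it. After normalizing the weights we obtain a point of $\mathcal B$.

Conversely, take a weighted system of nontrivial arcs. Each arc is cooriented by the upward direction on the sides at its ends. The dual graph of the system is a tree. So we can assign heights to the complementary components in such a way that crossing an arc upwards adds its weight. Rescale and translate the heights so that the least is $0$ and the greatest is $1$. For each $t\in(0,1)$ that is not a height, let $\alpha_t$ consist of
\begin{itemize}
\item the given arcs across which the height passes $t$;
\item a trivial arc for each bottom in a component of height greater than $t$;
\item a trivial arc for each top in a component of height less than $t$.
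\end{itemize}
Heights increase along every side, so $\alpha_t$ has exactly one endpoint on each side. It contains a nontrivial arc, and it increases with $t$. Weighting each state by the length of its interval of $t$ gives a point of $\overline{L(n,m)}$.

The two constructions are inverse to each other. The rescaling loses nothing: $\alpha_1$ and $\alpha_k$ contain nontrivial arcs, so the heights defined by the original weights $t_i$ already range from $0$ to $1$. Both maps are continuous on each closed simplex.

(c) The atoms are counted by inspection. If $r\ge2$, choose $1\le n'\le n$ and $0\le m'\le m$ with $n'+m'=3$. Join $n'$ components of $D_0^-$ and $m'$ marked points by a thickened tree. The resulting state $\beta$ has $[0,\beta]\cong L(n',m')$.
\end{proof}

\section{Key lemmas}

Fix a region $N$. An {\em annulus on} $R_-$ is a properly embedded $\pi_1$-injective annulus with both boundary curves in $R_-$. It is {\em essential} if it is not parallel into $R_-$. Equivalently, its spanning arc is not homotopic, with fixed endpoints, into $R_-$. By the Annulus Theorem for the pair $(N,R_-)$, see \cite{JS}, there is an essential annulus on $R_-$ if and only if $\pi_1R_-$ is not malnormal in $\pi_1N$.

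\begin{defn}
A {\em block system} is a compact, possibly empty, $3$-submanifold $X\subset N$ such that $\partial X$ is a union of tori, $X\cap\partial N$ is a union of $\pi_1$-injective annuli in the interior of $R_-$, and each component of $X$ meets $R_-$. The components are called {\em blocks}.

Let $Q$ be the closure of $R_-\setminus X$, and let $R_X=Q\cup\fr X$, where $\fr$ denotes the frontier in $N$. The system is {\em reduced} if $R_X$ is connected and no component of $Q$ is an annulus, except possibly the one containing $\partial R_-$.
\end{defn}

For example, a regular neighborhood of an annulus on $R_-$ is a block system. The frontier of a block system consists of annuli and tori, and $Q$ has no disk components. So $\chi(R_X)=\chi(R_-)$ and $R_X$ contains no spheres. As in Lemma \ref{lattice}, the main component of $R_X$ is horizontal after a small push, and the other components are tori. We denote the class of the main component by $[X]$ and call such classes {\em annular}. If $X\subset X'$, then $[X]\le[X']$.

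Every block system can be enlarged to a reduced one without changing $[X]$. Indeed, a closed component of $R_X$ separates $\Sph$, and the connected set $\partial N\cup X$ lies on one side of it. Add the other side to $X$. Then add a thin collar over each annulus component of $Q$ that misses $\partial R_-$.

If $R_X$ is connected, then so is $N\setminus X$. Since tori separate $\Sph$, each block then has connected boundary. So it is a solid torus or the exterior of a nontrivial knot. We call a block {\em trivial} if it is a parallelism between an annulus on $R_-$ and an annulus in $R_-$.

We call $N$ {\em annular} if the class $1$ is annular. In this case
\begin{equation}\label{model}
N=(Q\times I)\cup X_1\cup\dots\cup X_s,
\end{equation}
where the $X_j$ are copies of the blocks of a reduced system, attached along $(\partial Q\setminus\partial R_-)\times I$. The torus $\partial X_j$ is divided into $4n_j$ annuli, lying in turn in $R_-$, $\partial Q\times I$, $R_+$ and $\partial Q\times I$. This description shows that being annular is a self-dual property of $N$.

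Let $f_j$ be the slope of these annuli. It is nontrivial in $\pi_1X_j$. We choose a Seifert fibered submanifold $V_j\subset X_j$ that contains $\partial X_j$ and has fiber $f_j$.
\begin{itemize}
\item If $X_j$ is a solid torus, then $V_j=X_j$.
\item If $X_j$ is a knot exterior containing an essential annulus of slope $f_j$, then $V_j$ is the piece of its torus decomposition that contains $\partial X_j$. This is a torus knot exterior, a cable space or a composing space \cite{JS}.
\item Otherwise $V_j$ is a collar of $\partial X_j$.
\end{itemize}
In each case, disjoint incompressible annuli in $X_j$ bounded by fibers can be isotoped to be vertical in $V_j$. The base of $V_j$ is a disk $D_j$ with cone points and holes. We regard these as marked points and let $m_j$ be their number. Note that $m_j\ge2$ only if $X_j$ is the exterior of a nontrivial knot.

\begin{lem}\label{product}
If $N$ is annular, then $P(N)\cong\prod_jL(n_j,m_j)$.
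\end{lem}

\begin{proof}
Given states $\alpha=(\alpha_j)$, let $z_\alpha$ be the union of a level of $Q\times I$ with the vertical annuli over the arcs. It has one boundary curve, and $\chi(z_\alpha)=\chi(R_-)$. A closed component would have negative Euler characteristic, and discarding it would give a Seifert surface of less than minimal genus. So $z_\alpha$ is horizontal. The map $\alpha\mapsto z_\alpha$ preserves order.

\medskip\noindent
Claim 1: Every horizontal surface $z$ is isotopic to some $z_\alpha$.
\medskip

Minimize the intersection of $z$ with the attaching annuli in (\ref{model}). It then consists of core curves. By (W2) and minimality, each component of $z\cap(Q\times I)$ is isotopic to a level over a component of $Q$. There is at least one over each component, because $z$ separates $R_-$ from $R_+$. There is exactly one over the component containing $\partial R_-$. All other components of $Q$ have $\chi<0$, no piece of $z$ is a disk, and $\chi(z)=\chi(Q)$. Hence there is exactly one level over each component, and $z$ meets the blocks in annuli. Making these vertical proves Claim 1.

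\medskip\noindent
Claim 2: If $z_\alpha\le z_\beta$, then $\alpha\le\beta$.
\medskip

Call two lifts of $R_-$ to the universal cover of $N$ {\em $z$-equivalent} if they lie in one component of the preimage of $N_z^-$. This depends only on the class of $z$. If $z\le w$, then $z$-equivalent lifts are $w$-equivalent.

Up to deformation retraction, $N$ is obtained by gluing $R_-$, the $V_j$ and the knot exteriors in $X_j\setminus V_j$ along $\pi_1$-injective annuli and tori. So its universal cover is a tree of lifts of these pieces. Therefore two lifts of $R_-$ adjacent to the same lift $\tilde V_j$ are $z_\alpha$-equivalent exactly when they are joined within $\tilde V_j$ by a path lying over $D_{\alpha_j}^-$.

Now pass to the universal cover of the base orbifold of $V_j$. We have shown that two lifts of bottoms that are joined over $D_{\alpha_j}^-$ are also joined over $D_{\beta_j}^-$. Slide the endpoints of $\alpha_j$ below those of $\beta_j$. Then each lift of an arc of $\alpha_j$ has both ends in a single component of the preimage of $D_{\beta_j}^-$. So no lift of an arc of $\beta_j$ separates its ends. By the bigon criterion, $\alpha_j$ can be isotoped into $D_{\beta_j}^-$. This proves Claim 2.
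\end{proof}

\begin{lem}\label{max}
Let $c$ be maximal among the annular elements of $P(N)$. If $X_F$ is a regular neighborhood of an essential annulus $F$ on $R_-$, then $[X_F]\le c$.
\end{lem}

\begin{proof}
Write $c=[X]$, with $R_X$ connected, and discard any trivial blocks. Isotope $F$ so that $\partial F$ meets $\partial Q$ minimally and $F\cap\fr X$ contains no null-homotopic circles.

\medskip\noindent
Claim: $F\cap\fr X$ contains no arcs.
\medskip

Suppose that some arc is inessential in $F$. An outermost one cuts off a disk $\Delta\subset F$, bounded by an arc in $R_-$ and an arc in $\fr X$. If $\Delta\subset X$, then the first arc spans an annulus of $X\cap R_-$, and so the second spans an annulus of $\fr X$. These two annuli form the boundary of a block, and $\Delta$ shows that this block is trivial. So $\Delta$ lies outside $X$, and $\partial\Delta\subset R_X$ consists of an essential arc of $Q$ and an arc in an annulus of $\fr X$. Such a curve is essential in $R_X$, whether or not the second arc spans. This contradicts the incompressibility of $R_X$.

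So all arcs are essential in $F$. They also span their annuli in $\fr X$, since $F$ is essential. If there are any, they cut $F$ into rectangles, one of which lies outside $X$. Its boundary alternates between essential arcs of $Q$ and spanning arcs of $\fr X$, so it is essential in $R_X$. This is the same contradiction, and the Claim follows.

Thus $F$ meets $\fr X$ in core curves of both, and $X'=X\cup X_F$ is a block system. By maximality $[X']=c$. Hence $[X_F]\le c$.
\end{proof}

\begin{defn}
Suppose that $w$ covers $u$ in $P(N)$. This step is {\em rigid} if the region between $u$ and $w$ is not annular. An atom $a$ is {\em rigid} if the step from $0$ to $a$ is rigid.
\end{defn}

\begin{lem}\label{dichotomy}
Let $w$ cover $u$, and let $U$ be the region between them. The following are equivalent: the step is rigid; $\pi_1u$ is malnormal in $\pi_1U$; $\pi_1w$ is malnormal in $\pi_1U$. Moreover, with $c$ as in Lemma \ref{max}, every atom $a$ that is not rigid satisfies $a\le c$.
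\end{lem}

\begin{proof}
Suppose that $U$ contains an essential annulus $F$ on $u$. The region below $[X_F]$ contains $F$, so it is not a product. Hence $[X_F]=w$ and $U$ is annular.

Conversely, let $w=[X]$ with $X\subset U$ reduced. Since $w\ne u$, some block is nontrivial. An annulus in its frontier is essential. Otherwise its parallelism into $u$ would miss the connected set $U\setminus X$, and so would be the block itself.

This proves the first equivalence, and the second is dual. It also shows that an atom that is not rigid has the form $[X_F]$, so Lemma \ref{max} applies.
\end{proof}

\begin{lem}\label{split}
Let $a$ be a rigid atom and suppose that $a\not\le z$. If $a,z$ are tight, then both envelopes are connected. Consequently
\[\Gamma(a\vee z)=\Gamma(a)*_{\Gamma(0)}\Gamma(z).\]
\end{lem}

\begin{proof}
If $a$ and $z$ are disjoint, then $z=0$ and there is nothing to prove. So assume that they meet.

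No component of $z\cap N_a^-$ is an annulus with both boundary curves on $a$. Indeed, by Lemma \ref{dichotomy} it would be parallel into $a$, contrary to tightness. So by Lemma \ref{lattice} the lower envelope $\lambda$ is connected. It represents $a\wedge z=0$. Hence $\pi_1\lambda$ is malnormal in $\pi_1N_a^-$.

Suppose that the upper envelope has a closed component. Then some component $A$ of $a\cap N_z^+$ is an annulus with $\partial A\subset a\cap z\subset\lambda$. By malnormality, the two curves of $\partial A$ are homotopic in $\lambda$. So they cobound an annulus $A'\subset\lambda$. The curves of $a\cap z$ cut $A'$ into annuli, and by the previous paragraph none of these lies in $z$. Thus $A\cup A'$ is a closed surface contained in $a$, which is absurd.

It follows that $N_a^-\cap N_z^-$ is a collar of $R_-$ and that $N_a^-\cup N_z^-=N_{a\vee z}^-$. Van Kampen's theorem completes the proof.
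\end{proof}

\begin{lem}\label{cover}
Let $a$ be a rigid atom of $P(N)$.

(a) If $a\not\le z$, then $a\vee z$ covers $z$, and this step is rigid.

(b) If $b$ is another atom, then $a\vee b$ covers both $a$ and $b$.

(c) If $P(N)$ is graded of rank two, then it has at most two atoms.
\end{lem}

\begin{proof}
(a) Let $z\le w<a\vee z$. Then $a\not\le w$ and $a\vee w=a\vee z$. By Lemma \ref{split}, the group $\Gamma(a)*_{\Gamma(0)}\Gamma(w)$ is generated by $\Gamma(a)$ and $\Gamma(z)$. By the normal form theorem, the subgroup that these generate meets $\Gamma(w)$ in $\Gamma(z)$. So $\Gamma(w)=\Gamma(z)$, and $w=z$.

Next consider the Bass--Serre tree of $\Gamma(a)*_{\Gamma(0)}\Gamma(z)$. An element fixing two vertices of type $\Gamma(z)$ fixes two edges at a vertex of type $\Gamma(a)$. It is therefore trivial, because $\Gamma(0)$ is malnormal in $\Gamma(a)$. So $\Gamma(z)$ is malnormal in $\Gamma(a\vee z)$. By (\ref{amalgam}) and Lemma \ref{dichotomy}, the step is rigid.

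(b) By (a), the element $t=a\vee b$ covers $b$ by a rigid step. Suppose that $a\le w<t$. Then $w\not\le b$ and $b\not\le w$, so $w\wedge b=0$. The dual of (a), applied in $N_t^-$, says that $w$ covers $w\wedge b$. Hence $w=a$.

(c) Suppose that $b,b'$ are two further atoms, and make them tight. The step from $b$ to $1$ is rigid by (a). By the dual of Lemma \ref{split}, both envelopes of $b,b'$ are connected. So $N_b^-\cap N_{b'}^-$ is a collar of $R_-$ and $N_b^+\cap N_{b'}^+$ is a collar of $R_+$.

Extend the curves of $b\cap b'$ vertically through both collars. We obtain a nonempty family $\A$ of disjoint annuli running from $R_-$ to $R_+$. It divides $N$ into two parts $Z\supset N_b^-\cap N_{b'}^+$ and $Z'\supset N_b^+\cap N_{b'}^-$, which may be disconnected. The surfaces $b$ and $b'$ are isotopic to the frontiers of regular neighborhoods of $R_-\cup Z$ and $R_-\cup Z'$.

Isotope $a$ to meet $\A$ minimally. It meets each annulus in an odd number of core curves. If there were three or more, some subannulus in $N_a^-$ would have both ends on $a$. By Lemma \ref{dichotomy} it would be parallel into $a$, contrary to minimality. So $a$ meets each annulus once.

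Let $B$ and $B'$ be regular neighborhoods of $R_-\cup(N_a^-\cap Z)$ and $R_-\cup(N_a^-\cap Z')$. Each component of $N_a^-\cap Z$ is joined to $R_-$ by the lower part of an annulus of $\A$, and each component of $Z'$ meets $R_+$. So $B$ and $N\setminus B$ are connected. Since closed surfaces separate $\Sph$, the frontier of $B$ is connected. The same holds for $B'$. The two frontiers are Seifert surfaces whose Euler characteristics add up to $\chi(a)+\chi(R_-)$, so both are horizontal.

Now $\fr B\le a\wedge b=0$ and $\fr B'\le a\wedge b'=0$. Hence $\pi_1B=\pi_1B'=\Gamma(0)$. But $B\cup B'$ is a regular neighborhood of $N_a^-$, and $B\cap B'$ is connected. So $\Gamma(a)=\Gamma(0)$, a contradiction.
\end{proof}

\section{The Kakimizu complex is pure}

The second assertion below is due to Agol and Zhang \cite{AZ}. The lemmas above give a short independent proof.

\begin{thm}\label{pure}
For every region $N$, the lattice $P(N)$ is graded. All maximal simplices of $MS(K)$ have the same dimension $d$. The ranks of the regions complementary to any simplex add up to $d+1$.
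\end{thm}

\begin{proof}
We use induction on the greatest length of a chain. Then $[a,1]$ is graded for each atom $a$, and we must show that its rank does not depend on $a$.

Let $a\ne b$ be atoms. It suffices to find maximal chains of $[0,a\vee b]$ through $a$ and through $b$ that have the same length. If $a$ or $b$ is rigid, Lemma \ref{cover}(b) provides them. Otherwise $a\vee b\le c$ by Lemma \ref{dichotomy}, and $[0,c]$ is graded by Lemmas \ref{product} and \ref{disk}.

For a vertex $v$, let $d(v)+1$ be the rank of the region obtained by cutting $E(K)$ along $v$. By Lemma \ref{links}(a), this is the sum of the ranks of the regions complementary to any simplex containing $v$. So adjacent vertices have the same value of $d(v)$. Since $MS(K)$ is connected \cite{ST}, this value is a constant $d$. By Lemma \ref{links}(b), a simplex is maximal exactly when all of its regions have rank one.
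\end{proof}

\section{The Kakimizu complex is Cohen--Macaulay}

\begin{thm}\label{cm}
Let $K$ be a knot in $\Sph$ and let $d=\dim MS(K)$. The link of every $k$-simplex of $MS(K)$ is $(d-k-2)$-connected. Thus it is contractible or homotopy equivalent to a wedge of spheres of dimension $d-k-1$.
\end{thm}

\begin{proof}
We first treat a single region.

\medskip\noindent
Claim: If $P=P(N)$ has rank $r\ge1$, then $\overline P$ is $(r-3)$-connected.
\medskip

This is clear for $r\le2$. Let $r\ge3$ and argue by induction. Recall that poset maps $f\le g$ are homotopic. Let $c$ be as in Lemma \ref{max}.

\medskip\noindent
Case 1: There is a rigid atom $a$.
\medskip

We use the complementation argument of Bj\"orner and Walker \cite{BW}. The subposet $\Omega=\{z\in\overline P: a\vee z<1\}$ is contractible, by means of $z\le a\vee z\ge a$. By Lemma \ref{cover}(a), every other $z\in\overline P$ is covered by $1$. So these elements are pairwise incomparable. The link in $\overline P$ of each of them is $\overline{[0,z]}$. It lies in $\Omega$ and is $(r-4)$-connected by induction. Collapsing $\Omega$ turns $\overline P$ into the wedge of the suspensions of these links, which is $(r-3)$-connected.

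\medskip\noindent
Case 2: No atom is rigid, and $c<1$.
\medskip

Every atom lies below $c$, by Lemma \ref{dichotomy}. So $z\wedge c\in\overline P$ for all $z\in\overline P$, and $z\ge z\wedge c\le c$ contracts $\overline P$.

\medskip\noindent
Case 3: $c=1$.
\medskip

By Lemma \ref{product}, $P$ is a product of posets $L(n_j,m_j)$. We omit those of rank zero. The others satisfy the Claim by Lemma \ref{disk}. The proper part of a product of two bounded posets is homeomorphic to the suspension of the join of their proper parts \cite{Walker}. For ranks $r_1,r_2$, this has connectivity at least
\[(r_1-3)+(r_2-3)+2+1=r_1+r_2-3.\]
This proves the Claim.

\medskip

By Lemma \ref{links} and Theorem \ref{pure}, the link of a $k$-simplex is a join of $k+1$ such proper parts, with $r_0+\dots+r_k=d+1$. It has dimension $d-k-1$ and connectivity at least $\sum(r_i-3)+2k=d-k-2$.
\end{proof}

\begin{cor}
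If $A$ is a subcomplex of $MS(K)$ of dimension at most $d-q$, then $MS(K)\setminus A$ is $(q-2)$-connected.
\end{cor}

\begin{proof}
The complement deformation retracts to the poset of simplices that are not in $A$. Put back the simplices of $A$ in order of decreasing dimension. Putting back a $k$-simplex cones off a copy of its link. This link is $(q-2)$-connected, since $k\le d-q$. So the homotopy groups in degrees at most $q-2$ do not change. We end with $MS(K)$, which is contractible \cite{PS}.
\end{proof}

For $q=2$ this shows that any two maximal systems of disjoint minimal genus Seifert surfaces are related by replacing one surface at a time.

\section{The Kakimizu complex of an alternating knot is convex}

We say that $MS(K)$ {\em branches} if some $(d-1)$-simplex lies in at least three $d$-simplices. The links of the $(d-1)$-simplices are exactly the sets of atoms of the regions of rank two. Indeed, given such a region, a maximal chain in the complementary region defines the required simplex.

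\begin{lem}\label{branch}
A region of rank two has more than two atoms if and only if it is annular and has a block with $(n,m)=(3,0)$, $(2,1)$ or $(1,2)$. In particular, each $(d-1)$-simplex lies in $1$, $2$, $3$, $4$ or infinitely many $d$-simplices.
\end{lem}

\begin{proof}
Suppose that there are more than two atoms. None is rigid, by Lemma \ref{cover}(c). So they all lie below $c$, and $c=1$. A product of two posets of rank one has only two atoms. The result now follows from Lemmas \ref{product} and \ref{disk}.
\end{proof}

The hyperplanes $t_i-t_j\in\Z$ cut the Euclidean space $\R^{d+1}/\R(1,\dots,1)$ into simplices called {\em alcoves}. This triangulation is the Coxeter complex of type $\tilde A_d$. If the two regions complementary to an edge of $MS(K)$ have ranks $r$ and $d+1-r$, give that edge the length
\[\sqrt{r(d+1-r)/(d+1)}.\]
This is the length of the image of a vector with $r$ entries $1$ and all other entries $0$. So by Theorem \ref{pure}, every $d$-simplex becomes an alcove. We call the resulting piecewise Euclidean metric the {\em alcove metric}.

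\begin{thm}\label{convex}
For a knot $K$ in $\Sph$ the following are equivalent:
\begin{enumerate}
\item $MS(K)$ is a manifold, possibly with boundary;
\item $MS(K)$ does not branch;
\item $MS(K)$ is isomorphic to a convex union of alcoves in the Coxeter complex of type $\tilde A_d$.
\end{enumerate}
In this case $MS(K)$, with the alcove metric, is isometric to the product of a compact convex polytope and a Euclidean space. In particular it is CAT(0), and it is a ball if it is finite.
\end{thm}

\begin{proof}
Clearly (3) implies (1) and (1) implies (2). Assume (2). Then no interval of rank two in any $P(N)$ has three atoms.

\medskip\noindent
Claim 1: Every $P(N)$ is distributive.
\medskip

Let $a\ne b$ be atoms in any region. If one of them is rigid, then $a\vee b$ covers both by Lemma \ref{cover}(b). Otherwise they lie in $[0,c]\cong\prod L(n_j,m_j)$. By Lemma \ref{disk}(c), every factor has rank at most one. So $[0,c]$ is Boolean, and again $a\vee b$ covers both.

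This statement and its dual hold in every interval of $P(N)$. They are Birkhoff's covering conditions, which characterize modularity for lattices of finite length. A modular lattice of finite length is distributive unless it has an interval of rank two with at least three atoms. See \cite{Gr}. This proves Claim 1.

\medskip\noindent
Claim 2: The star of each vertex $v$ is isomorphic to a convex union of alcoves, by a map that preserves edge lengths.
\medskip

Let $N$ be $E(K)$ cut along $v$. By Birkhoff's representation theorem, $P(N)$ is the lattice of lower sets of a partial order $\prec$ on $\{1,\dots,d+1\}$. Send each lower set to its indicator vector. The chains then triangulate the convex polytope
\[\{t\in[0,1]^{d+1}: t_i\ge t_j\text{ whenever }i\prec j\},\]
see \cite{St}. Project along $(1,\dots,1)$. The elements $0$ and $1$ go to the origin, and the maximal chains go to distinct alcoves. The image is convex and is the cone on $\overline{P(N)}$. By Lemma \ref{links}, this proves Claim 2.

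\medskip

Use these maps as charts on the open stars. Two charts overlap in the open star of an edge. There they differ by a local isometry between connected relatively open subsets of convex bodies. This extends to an isometry of Euclidean space. It takes some alcove to an alcove, so it preserves the Coxeter complex. Since $MS(K)$ is simply connected \cite{S}, the charts continue to a simplicial map from $MS(K)$ to the Coxeter complex that is locally an isometric embedding with convex image.

By Claim 2, $MS(K)$ is locally finite. It is also complete, so any two points are joined by a shortest path. The map takes this path to a straight segment of the same length. So the map is an isometric embedding and its image $\Pi$ is convex. This proves (3).

The facets of $\Pi$ have finitely many directions, so $\Pi$ is a polyhedron. It lies at finite Hausdorff distance from its recession cone. By \cite{JPW}, $MS(K)$ is quasi-isometric to some $\R^k$. Passing to asymptotic cones, we see that the recession cone is homeomorphic to $\R^k$. It therefore has no relative boundary and is a linear subspace. So $\Pi$ is the product of this subspace with a compact polytope.
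\end{proof}

\begin{cor}\label{alt}
Suppose that the Alexander polynomial of $K$ has span twice the genus, and that every incompressible torus in $E(K)$ contains a curve with nonzero linking number with $K$. Then the conclusions of Theorem \ref{convex} hold. In particular they hold for all alternating knots, and the Kakimizu complex of a prime alternating knot is a compact convex polytope.
\end{cor}

\begin{proof}
Suppose that $MS(K)$ branches. Let $N$ be a region as in Lemma \ref{branch}, with its block $X_1$ of type $(n,m)$.

If $n\ge2$, then two annuli of $X_1\cap R_-$ have cores that are homologous in $X_1$. So $H_2(X_1,X_1\cap R_-)\ne0$, and by excision $H_2(N,R_-)\ne0$. Also $H_2(N)=0$, because $N\subset\Sph$ has connected boundary. Hence $H_1(R_-)\to H_1(N)$ has a nonzero kernel. So the Seifert matrix of $R_-$ is singular, and the span of the Alexander polynomial is less than twice the genus.

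If $(n,m)=(1,2)$, then $X_1$ is the exterior of a nontrivial knot, and its fundamental group injects into $\pi_1N\subset\pi_1E(K)$. So a parallel copy of $\partial X_1$ is an incompressible torus that misses $R_-$. All curves on it have linking number zero with $K$. In both cases we contradict the hypothesis.

Alternating knots satisfy the condition on the span \cite{C,Mu}. Their prime summands are alternating and atoroidal \cite{Me}. So every incompressible torus is boundary parallel or can be made vertical in the composing space. In either case it contains a curve homotopic to a meridian. For a prime alternating knot the complex is finite \cite{Wi}.
\end{proof}

\section{A note on hyperbolic knots}

The next theorem shows that the condition on the span in Corollary \ref{alt} cannot be dropped. It also shows that the wedges in Theorem \ref{cm} can contain more than one sphere, even when the complex is finite.

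\begin{thm}\label{example}
For every $n\ge3$ there is a hyperbolic knot $K$ of genus $n$ such that some simplex of $MS(K)$ has link $\overline{NC_n}$. In particular, $MS(K)$ is not a manifold.
\end{thm}

\begin{proof}
Let $Q$ be a disk with $2n$ holes. Form $U=(Q\times I)\cup(D\times S^1)$ as in (\ref{model}), where $D$ has $n$ bottoms and no marked points. The surfaces $R_\pm\subset\partial U$ are connected and have genus $n$.

The sutured manifold $U$ is a solid torus with $2n$ longitudinal sutures, to which $2n-1$ product $1$-handles have been attached. So it is a handlebody of genus $2n$. It is taut, because tautness is unchanged by decomposition along product disks \cite[Lemma 3.12]{G1}.

By a theorem of Myers \cite{My}, there is a handlebody $H\subset\Sph$ of genus $2n$ whose exterior $Y$ is irreducible, boundary irreducible, atoroidal and anannular. Any identification of $U$ with $H$ turns the suture into a knot $K$ with disjoint Seifert surfaces $R_\pm$.

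\medskip\noindent
Claim 1: The identification can be chosen so that $\phi:H_1(R_-;\Q)\to H_1(Y;\Q)$ is an isomorphism.
\medskip

Both spaces have dimension $2n$. Identify $H_1(Y)$ with $H^1(H)$ by linking numbers, and let $i:H_1(R_-;\Q)\to H_1(H;\Q)$ be induced by inclusion. Suppose that $\phi(x)=0$ with $x\ne0$. The Mayer--Vietoris sequence gives $i(x)\ne0$. Choose a primitive class $\omega\in H^1(H;\Z)$ outside the image of $\phi$ with $\omega(i(x))\ne0$. It is dual to a meridian disk of $H$, whose boundary represents $\pm\omega$ in $H_1(Y)$.

Compose the identification with the twist along this disk. This replaces $\phi$ by the map $y\mapsto\phi(y)\pm\omega(i(y))\,\omega$. Taking $y=x$ shows that the new image contains $\omega$. It therefore contains the old image as well, so the rank has increased. Repeating this step proves Claim 1.

\medskip\noindent
Claim 2: $R_\pm$ have minimal genus.
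\medskip

By duality, $H_1(R_+;\Q)\to H_1(Y;\Q)$ is also an isomorphism. A Seifert surface in $Y$ separates $R_-$ from $R_+$. By Mayer--Vietoris its first homology maps onto $H_1(Y;\Q)$, so its genus is at least $n$. Hence $Y$ is taut.

The sutured manifold complementary to $R_-$ decomposes along $R_+$ into $U$ and $Y$, so it is taut too \cite[Lemma 0.4]{G2}. A Seifert surface whose complementary sutured manifold is taut has minimal genus \cite{G1,ST}. This proves Claim 2.

\medskip\noindent
Claim 3: $K$ is hyperbolic.
\medskip

Suppose that $T$ is an essential torus, chosen to meet $R_-\cup R_+$ minimally. It lies in neither $U$ nor $Y$. So it meets $Y$ in annuli, each parallel to an annulus in $\partial Y$. By minimality, the latter annulus contains the suture. Hence all curves of $T\cap R_\pm$ are boundary parallel in $R_\pm$.

An outermost curve gives an annulus $A$ from $T$ to a longitude in $\partial E(K)$. Cut $T$ along this curve and attach two copies of $A$. Since $T$ is essential, the result is an essential annulus in $E(K)$ of slope zero. But an essential annulus in a knot exterior has either meridional slope or a cabling slope $pq\ne0$. So $K$ is atoroidal. It is not fibered, since $U$ is not a product, so it is not a torus knot. Thurston's hyperbolization theorem proves Claim 3.

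\medskip

By Lemma \ref{product}, $P(U)\cong L(n,0)=NC_n$. A maximal chain of $P(Y)$ gives a simplex with link $\overline{NC_n}$. By Lemma \ref{disk}(c), $MS(K)$ branches.
\end{proof}

\section{Concluding remarks}

The alcove metric is defined for every knot. We have not determined whether it is CAT(0) when the complex branches, and Theorem \ref{example} shows where the difficulty lies. The metric link of the simplex constructed there is the diagonal link of the orthoscheme complex of $NC_n$. So if the alcove metric were CAT(0) for all hyperbolic knots, all of these diagonal links would be CAT(1). That is the curvature conjecture of Brady and McCammond \cite{BM}, which implies that braid groups are CAT(0) and is, to our knowledge, still open.

Our arguments use the minimality of the genus, the connectedness of Seifert surfaces and the fact that closed surfaces separate $\Sph$. We make no claim about links with several components, or about the complex of all incompressible Seifert surfaces.

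\end{document}
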